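\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Char}{char}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Lm}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
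\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}

\title[Homotopy Invariance of the Number of Generators]{Homotopy Invariance of the Number of Generators of an Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a field $K$ of characteristic $0$, let $G$ be its automorphism group, and let $U_r\subseteq A^r$ be the variety of generating $r$-tuples. A form of $A$ over a $K$-ring $R$ has $r$ generators exactly when its classifying morphism $\Spec R\to BG$ lifts to $U_r/G$. Earlier work constructs such lifts by general position and obstructs them by topology.

We prove that when $R$ is smooth and $A^r-U_r$ has codimension at least $3$, a lift exists as soon as one exists in the motivic homotopy category of $K$. There is no restriction on the form or on $\dim R$, and the form itself need not be determined by its homotopy class. It follows that the number of generators of an Azumaya algebra of degree at least $4$, with or without a unitary involution, is a homotopy invariant. Moreover, the upper bounds of First--Reichstein--Williams and Cantor--First hold with the Krull dimension replaced by the homotopy dimension. For example, over a polynomial ring in any number of variables these algebras are generated by two elements, or by one element in the presence of the involution.

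The proof applies to every invariant open subset of a representation whose complement has codimension at least $3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $K$ and a finite-dimensional $K$-algebra $A$. It need not be associative, and it may have further multilinear operations, such as a unit or an involution. A \emph{form} of $A$ over a $K$-ring $R$ is an $R$-algebra $B$ which becomes isomorphic to $A\otimes_KR$ after a faithfully flat extension of $R$. We write $\gen_R(B)$ for the least number of elements generating $B$. Three examples will guide us (with $n\geq2$):
\begin{enumerate}
\item $A=K^n$ with the zero product, whose forms are the projective modules of rank $n$;
\item $A=\mathrm{M}_n(K)$, whose forms are the Azumaya algebras of degree $n$;
\item $A=\mathrm{M}_n(K)\times\mathrm{M}_n(K)$ with the involution $(a,b)\mapsto(b^{\mathrm t},a^{\mathrm t})$, whose forms are the Azumaya algebras of degree $n$ with a unitary involution \cite[Prop.~4.1]{CF}.
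\end{enumerate}

The $r$-tuples that do not generate $A$ form a closed subset $Z_r$ of the affine space $A^r$. We assume that it is nonempty, as otherwise there is nothing to study. Let $c_A(r)$ be its codimension and put
\[
U_r=A^r-Z_r,\qquad G=\Aut_K(A),\qquad Y_r=U_r/G.
\]
Forms of $A$ are classified by the stack $BG$ of $G$-torsors. First, Reichstein and Williams observed that $B$ has $r$ generators if and only if its classifying morphism $\Spec R\to BG$ lifts to $Y_r$ \cite[Prop.~4.1]{FRW}. Cantor and First \cite{CF} give this lifting problem as a motivation for the study of $Z_r$.

The known sufficient conditions for a lift come from general position. If $R$ is finitely generated of Krull dimension $d<c_A(r)$, then a lift exists \cite[Thm.~6.1]{FRW}; this refines the Forster-type bound of \cite{FR}. One has
\begin{equation}\label{EQ:codim}
c_A(r)=(r-1)(n-1)\ \text{ in case (ii)},\qquad c_A(r)=(2r-1)(n-1)\ \text{ in case (iii)}
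\end{equation}
by \cite[\S7]{FRW} and \cite[Thm.~1.1]{CF}; see \cite{NTW} for involutions of the first kind. The known necessary conditions come from topology: a lift must exist up to homotopy. This was used in \cite{FRW,GW,SW} to construct forms needing many generators. When $d\geq c_A(r)$, neither method shows that a form with no homotopical obstruction actually has $r$ generators.

Case (i) is better understood. There $Y_r$ is a Grassmannian, and the affine representability theorems of Morel \cite{Mor} and Asok--Hoyois--Wendt \cite{AHW1,AHW2} convert the question into a lifting problem in the motivic homotopy category $\cH(K)$ of \cite{MV}. Asok, Opie, Shin and Syed \cite{AOSS} have used this to study efficient generation of projective modules. Two special facts are involved: $U_r$ is homogeneous under $\mathrm{GL}_r$, and a projective module over a smooth ring is determined by the homotopy class of its classifying morphism. The first has no counterpart for general algebras. The second is false for Azumaya algebras: by Ojanguren and Sridharan \cite{OS}, there are Azumaya algebras of every degree $n\geq2$ over $\mathbb{Q}[x,y]$ that are not extended from $\mathbb{Q}$.

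\medskip

Our main result is that the problem is nevertheless entirely homotopical.

\begin{thm}\label{TH:main}
Suppose that $\Char K=0$ and $c_A(r)\geq3$. Let $B$ be a form of $A$ over a smooth $K$-ring $R$. Then $B$ can be generated by $r$ elements if and only if its classifying morphism $\Spec R\to BG$ factors through $Y_r\to BG$ in $\cH(K)$.
\end{thm}

For any $A$, the hypothesis $c_A(r)\geq3$ holds for all large $r$ \cite[Lem.~6.2]{FRW}. The theorem can fail when $c_A(r)=1$ (Remark~\ref{RM:counter}), and we do not settle the case $c_A(r)=2$.

One consequence is a Bass--Quillen theorem for generators. In it, $B$ need not be extended from $R$.

\begin{cor}\label{CR:poly}
Suppose that $\Char K=0$ and $c_A(r)\geq3$. Let $R$ be a regular noetherian $K$-ring and let $B$ be a form of $A$ over $R[t_1,\dots,t_m]$. Then every generating $r$-tuple of $B/(t_1,\dots,t_m)B$ lifts to a generating $r$-tuple of $B$.
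\end{cor}

Say that a smooth $K$-ring $R$ has \emph{homotopy dimension at most $d$} if the identity of $\Spec R$ factors in $\cH(K)$ through a smooth $K$-scheme of dimension at most $d$. Polynomial rings have homotopy dimension $0$. The quotient of a split reductive group by a split Levi subgroup is an affine space bundle over a flag variety, so its homotopy dimension is at most half of its dimension.

\begin{cor}\label{CR:dim}
Suppose that $\Char K=0$ and that $R$ is a smooth $K$-ring of homotopy dimension at most $d$. If $c_A(r)>\max\{d,2\}$, then every $R$-form of $A$ can be generated by $r$ elements.
\end{cor}

For Azumaya algebras of degree at least $4$, the codimension hypothesis excludes nothing.

\begin{cor}\label{CR:Azumaya}
Suppose that $\Char K=0$ and $n\geq4$. Let $R$ be a smooth $K$-ring of homotopy dimension at most $d$. Let $B$ be an Azumaya algebra, and $(B',\tau)$ an Azumaya algebra with unitary involution, both of degree $n$ over $R$. Then $\gen_R(B)$ and $\gen_R(B',\tau)$ depend only on the classes in $\cH(K)$ of the classifying morphisms, and
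\[
\gen_R(B)\leq\left\lfloor\frac{d}{n-1}\right\rfloor+2,\qquad
\gen_R(B',\tau)\leq\left\lfloor\frac{d}{2n-2}+\frac32\right\rfloor.
\]
In particular, if $R=K[t_1,\dots,t_m]$, then $\gen_R(B)=2$ and $\gen_R(B',\tau)=1$.
\end{cor}

With $d$ equal to the Krull dimension, these bounds are \cite[Thm.~1.5(a)]{FRW} and \cite[Cor.~1.2]{CF}. We also obtain a complete sequence of cohomological obstructions to generation by $r$ elements, valid over any infinite field if $G$ is smooth (Corollary~\ref{CR:obstruction}).

\medskip

All we use about $Z_r$ is its codimension. Theorem~\ref{TH:main} is derived from the following result, in which $\Lm$ denotes motivic localization.

\begin{thm}\label{TH:general}
Suppose that $\Char K=0$. Let $G$ be an affine algebraic $K$-group, let $V$ be a representation of $G$, and let $U$ be the complement of a nonempty $G$-stable closed subset of $V$ of codimension at least $3$. Let $P$ be a $G$-torsor over a smooth $K$-ring $R$, and let $U_P$ be the twist of $U$ by $P$. Then the homotopy fibre of
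\[
\Lm[U/G](\Spec R)\longrightarrow \Lm BG(\Spec R)
\]
over $P$ is naturally equivalent to the simplicial set $U_P(R[\Delta^\bullet])$.
\end{thm}

The proof has two halves. In the first, the torsor is fixed. As a substitute for a transitive linear group, we use all polynomial families of automorphisms of $V$ that preserve $U$. These are instances of the sprays in Gromov's Oka principle \cite{Gro}, and the basic ones are shears as in \cite{Gro,Win}. We prove a nonlinear analogue of the theorems of Quillen, Suslin and Lindel \cite{Qui,Sus,Lin}, following the pattern of Colliot-Th\'el\`ene--Ojanguren \cite{CTO} and using a method of equating two torsors that goes back to Ojanguren--Panin \cite{OP}. No Birkhoff factorization is available for our groups. Instead, we choose the patching data so that the patched section is already monic.

In the second half, the torsor is allowed to move. We show that the space of sections does not change along a homotopy, even when the torsor does. For this we compare $BG$ with $\Lm BG$ over fields and then use homotopy purity. For reductive groups, comparisons of this kind over fields are found in \cite{EKW,BHS}; we give a direct argument.

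\medskip

After fixing conventions in Section~\ref{sec:conv}, we construct sprays in Section~\ref{sec:sprays}. Sections~\ref{sec:monic} and~\ref{sec:smooth} use them to trivialize sections of $U_P$ over polynomial rings. Section~\ref{sec:spaces} proves Nisnevich excision for spaces of sections, and Section~\ref{sec:motivic} proves Theorem~\ref{TH:general}. The statements about generators are deduced in Section~\ref{sec:gen}.

\section{Conventions}\label{sec:conv}

Rings are commutative and unital, and a $K$-ring is a ring with a homomorphism from $K$. The field $K$ is always infinite; its characteristic is arbitrary until we say otherwise. Unadorned tensor products are over $K$. Representations are finite-dimensional and are regarded as affine spaces. We put $R[\Delta^n]=R[t_0,\dots,t_n]/(\sum t_i-1)$.

In Sections~\ref{sec:sprays}--\ref{sec:motivic}, we fix a smooth affine $K$-group $G$, a representation $V$, and a nonempty $G$-stable closed subset $Z\subseteq V$ of codimension $c\geq3$. Put $U=V-Z$. Let $\ol Z$ be the closure of $Z$ in the projective completion $\ol V=\PP(V\oplus K)$. Let $Z_\infty\subsetneq V$ be the affine cone over $\ol Z\cap\PP(V)$, the origin included. Since $G$ is smooth, these sets are $G$-stable subschemes when given their reduced structure.

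If $P$ is a $G$-torsor over a $K$-ring $R$, a subscript $P$ denotes twisting by $P$. Equivariant morphisms may be twisted as well. For a representation $W$, the $R$-module $W_P(R)$ is finitely generated projective, and $W_P(R')=W_P(R)\otimes_RR'$ for every $R$-ring $R'$. A section and its base changes are denoted by the same letter.

If $R$ is semilocal and $\Omega\subseteq W$ is a nonempty $G$-stable open subset, then
\begin{equation}\label{EQ:semilocal}
\Omega_P(R)\neq\emptyset.
\end{equation}
Indeed, $\Omega_P$ has a point over each of the (infinite) residue fields, and these points lift simultaneously to $W_P(R)$.

\section{Sprays}\label{sec:sprays}

A \emph{spray} is a pair $(W,\Phi)$ consisting of a representation $W$ and an equivariant morphism $\Phi:W\times V\to V$, written $(w,y)\mapsto\Phi_w(y)$, subject to two conditions: $\Phi_0=\id$, and $(w,y)\mapsto(w,\Phi_w(y))$ is an automorphism of $W\times V$ carrying $W\times U$ onto itself.

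Let $P$ be a $G$-torsor over $R$ and let $R'$ be an $R$-ring. Each $w\in W_P(R')$ determines an automorphism $\Phi_w$ of the $R'$-scheme $V_P\times_RR'$, which preserves $U_P\times_RR'$. Let $E_P(R')$ be the set of all these automorphisms, as the spray and $w$ vary. Sprays can be inverted, and they can be composed by taking the direct sum of the parameter spaces. Hence $E_P(R')$ is a group, functorial in $R'$. We write $a\sim b$ if $a,b\in U_P(R')$ are in the same $E_P(R')$-orbit.

Our first lemma is a version of the dilation principle of Quillen and Suslin.

\begin{lem}\label{LM:dilation}
Let $(W,\Phi)$ be a spray, let $s\in R$ and let $w\in W_P(R_s)$. Then there is $N\geq1$ with the following property. For every $R$-ring $R'$ and every $u\in W_P(R')$, there is $g_u\in E_P(R')$ which becomes $\Phi_{w+s^Nu}\Phi_w^{-1}$ over $R'_s$. The formation of $g_u$ commutes with base change, and $g_0=\id$.
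\end{lem}

\begin{proof}
Write $w=s^{-e}\tilde w$ with $\tilde w\in W_P(R)$. For variables $x,u\in W$ and $y\in V$, write
\[
\Phi_{x+u}\Phi_x^{-1}(y)=y+\theta(x,u,y),\qquad \Phi_x\Phi_{x+u}^{-1}(y)=y+\theta'(x,u,y).
\]
The polynomial maps $\theta,\theta'$ vanish when $u=0$. Let $m$ bound their degrees in $x$ and put $N=em+1$. For a scalar variable $\sigma$, the expression
\[
\Psi_{(\sigma,x,u)}(y)=y+\theta(\sigma^{-e}x,\sigma^Nu,y)
\]
is an equivariant polynomial map, equal to $y$ when $\sigma=0$ or $u=0$. The same formula with $\theta'$ is inverse to it where $\sigma\neq0$, hence everywhere. It preserves $U$ both for $\sigma\neq0$ and for $\sigma=0$. So $(K\oplus W\oplus W,\Psi)$ is a spray, and we take $g_u=\Psi_{(s,\tilde w,u)}$.
\end{proof}

Let $T$ be an $R$-scheme and let $a,b\in\ol V_P(T)$. We say that $a$ \emph{sees} $b$ if, at every geometric point of $T$, they are distinct and the projective line through them is disjoint from $\ol Z_P$. This relation is symmetric. It is an open condition on $T$, because the lines meeting $\ol Z$ form a closed subset of the Grassmannian.

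\begin{lem}\label{LM:general-position}
Let $P$ be a $G$-torsor over a $K$-field $k$, let $T$ be a $k$-scheme of finite type with $\dim T\leq c-2$, and let $\varphi:T\to\ol V_P-\ol Z_P$ be a $k$-morphism. Then $V_P$ has a dense open subset all of whose $k$-points see $\varphi$.
\end{lem}

\begin{proof}
A point not seeing $\varphi$ lies on a line joining a point of $\varphi(T)$ to a point of $\ol Z_P$. The union of these lines has dimension at most $\dim T+\dim Z+1<\dim V$.
\end{proof}

\begin{lem}\label{LM:shear}
There are a representation $M$ and a nonzero equivariant morphism $p:V\times V\to M$ such that
\[
\Sigma_{(v,\theta)}(y)=y+\theta(p(y,v))\,v\qquad(v\in V,\ \theta\in M^*)
\]
is a spray with the following property: if $a,b\in V_P(R)$ and $a$ sees $b$, then $b=\Sigma_w(a)$ for some $w\in(V\oplus M^*)_P(R)$.
\end{lem}

\begin{proof}
The lines meeting $\ol Z$ form a $G$-stable closed subset of $\PP(\bigwedge^2(V\oplus K))$. For a large $m$, it is cut out by the space of forms of degree $m$ that vanish on it. Let $M$ be the dual of this space, and let $p(y,v)$ be evaluation at $(y,1)\wedge(v,0)$. Thus $p(y,v)\neq0$ exactly when $y$ sees $y+v$, and $p\neq0$ by Lemma~\ref{LM:general-position}.

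Since $p(y+\lambda v,v)=p(y,v)$, the map $\Sigma_{(v,-\theta)}$ is inverse to $\Sigma_{(v,\theta)}$. Both fix $Z$ pointwise, so $\Sigma$ is a spray. If $a$ sees $b$, then $p(a,b-a)$ is a nowhere vanishing element of the projective module $M_P(R)$. Choose $\theta$ taking the value $1$ on it and put $w=(b-a,\theta)$.
\end{proof}

For a spray $(W,\Phi)$, let $\Phi^{\mathrm{top}}:W\times V\to V$ be the homogeneous part of $\Phi$ of highest degree in the variable $w\in W$. It is equivariant. Call the spray \emph{monic} if this degree is positive and the image of $\Phi^{\mathrm{top}}$ is not contained in $Z_\infty$.

\begin{lem}\label{LM:enlarge}
Every spray $(W,\Phi)$ is the restriction of a monic spray to a subrepresentation of its parameter space.
\end{lem}

\begin{proof}
Let $m$ be the degree of $\Phi$ in $w$. Define a spray with parameter space $W\oplus V\oplus M^*\oplus K$ by $\Phi'_{(w,v,\theta,\lambda)}=\Sigma_{(v,\lambda^m\theta)}\Phi_w$. It restricts to $\Phi$ on $W$, and
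\[
\Phi'_{(w,v,\theta,\lambda)}(y)=\Phi_w(y)+\phi\cdot v,\qquad \phi=\lambda^m\,\theta(p(\Phi_w(y),v)).
\]
Setting $w=0$ shows that the scalar polynomial $\phi$ is nonzero. Its degree in the parameters exceeds $m$, so $\Phi'^{\,\mathrm{top}}=\phi^{\mathrm{top}}\cdot v$. At a general point, $\phi^{\mathrm{top}}\neq0$ and $v$ is outside the cone $Z_\infty$.
\end{proof}

\section{Patching and Monic Sections}\label{sec:monic}

In this section, $R$ is any $K$-ring and $P$ is a $G$-torsor over $R$. We begin with the analogue of Quillen's patching theorem.

\begin{prp}\label{PR:patching}
Let $h\in U_P(R[t])$. If $h\sim h(0)$ over $R_{\mathfrak m}[t]$ for every maximal ideal $\mathfrak m$ of $R$, then $h\sim h(0)$ over $R[t]$.
\end{prp}

\begin{proof}
Let $I$ be the set of $s\in R$ such that $h(x+sy)\sim h(x)$ over $R[x,y]$. The substitutions $y\mapsto s'y$ and $x\mapsto x+s'y$ show that $I$ is an ideal. It is enough to prove that $1\in I$, for we may then set $x=0$.

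Given $\mathfrak m$, there are $s\notin\mathfrak m$, a spray $(W,\Phi)$ and $w\in W_P(R_s[t])$ such that $h=\Phi_w(h(0))$ over $R_s[t]$. Let $N$ be provided by Lemma~\ref{LM:dilation} for $w(x)$. For a large $m$, we have $w(x+s^my)=w(x)+s^Nyu$ with $u\in W_P(R[x,y])$. The element $g=g_{yu}\in E_P(R[x,y])$ is the identity modulo $y$, and $g\,h(x)=h(x+s^my)$ over $R_s[x,y]$. The difference of the two sides in $V_P(R[x,y])$ is therefore divisible by $y$ and killed by some power $s^{m'}$. It vanishes after the substitution $y\mapsto s^{m'}y$, so $s^{m+m'}\in I$. Hence $I\nsubseteq\mathfrak m$.
\end{proof}

Call $H\in U_P(R[z])$ \emph{monic} if $H=H_nz^n+\dots+H_0$, where $n\geq1$, $H_i\in V_P(R)$ and $H_n\in(V-Z_\infty)_P(R)$. Part (iii) of the next result plays the role of Horrocks' theorem.

\begin{prp}\label{PR:easy-cases}
The following hold.
\begin{enumerate}
\item If $R$ is semilocal and $a,a'\in U_P(R)$, then $a'=\Sigma_w\Sigma_{w'}(a)$ for some $w,w'$.
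\item If $R$ is a field and $D$ is a finitely generated $R$-ring with $\dim D\leq c-2$, then every $h\in U_P(D)$ is equivalent to an element of $U_P(R)$.
\item If $H\in U_P(R[z])$ is monic, then $H\sim H(0)$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) By Lemma~\ref{LM:general-position} and the Chinese remainder theorem, some $b\in V_P(R)$ sees both $a$ and $a'$ at every closed point, hence everywhere. Apply Lemma~\ref{LM:shear} twice.

(ii) Combine Lemmas~\ref{LM:general-position} and~\ref{LM:shear}.

(iii) By Proposition~\ref{PR:patching}, we may assume that $R$ is local. Being monic, $H$ extends to a morphism $\PP^1_R\to\ol V_P-\ol Z_P$. Since $1\leq c-2$, Lemma~\ref{LM:general-position} provides $b\in V_P(R)$ which sees this morphism on the closed fibre of $\PP^1_R$. The locus where it does not is closed, hence empty by properness. So $H\sim b$ by Lemma~\ref{LM:shear}, and setting $z=0$ gives $H(0)\sim b$.
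\end{proof}

\section{The Case of Smooth Rings}\label{sec:smooth}

The following lemma trades a direction in a smooth scheme for a polynomial variable along which the torsor is constant. Constructions of this kind are standard in work on the Grothendieck--Serre conjecture. We include a proof, since our $G$ need not be connected or reductive.

\begin{lem}\label{LM:presentation}
Let $R_0$ be a smooth $K$-domain, let $P$ be a $G$-torsor over $R_0$, let $R$ be the localization of $R_0$ at a prime $\mathfrak p$, and let $0\neq f\in\mathfrak p$. Then there exist a semilocal $R[z]$-ring $C$, a monic polynomial $F\in R[z]$ of positive degree, a $K$-homomorphism $q:R_0\to C$, an $R$-homomorphism $\delta:C\to R$ and an isomorphism of torsors $\tau:P_R\times_RC\to q^*P$ such that:
\begin{enumerate}
\item $F$ is not a zero divisor in $C$, $FC=q(f)C$, and $R[z]/(F)\to C/FC$ is bijective;
\item $\delta(z)=0$, $\delta q$ is the localization map, and $\delta^*\tau=\id$.
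\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} By Gabber's presentation theorem \cite[Thm.~3.1.1]{CTHK}, the point $\mathfrak p$ has an open neighbourhood $X'$ with a smooth morphism $X'\to S$ of relative dimension $1$ such that the zero scheme of $f$ in $X'$ is finite over $S$. Then $X'\times_S\Spec R$ is a smooth quasi-affine curve over $R$ with a diagonal section, and the zero scheme of $f$ in it is finite over $R$. Let $C_1$ be the semilocal ring of the curve at the closed points of this zero scheme. The first projection gives $q:R_0\to C_1$. Since $f\in\mathfrak p$, the diagonal gives $\delta_1:C_1\to R$, and $\delta_1q$ is the localization map. The element $q(f)$ is in the Jacobson radical of $C_1$, and $C_1/(q(f))$ is finite over $R$.

\smallskip
\emph{Step 2.} Let $I$ be the $C_1$-scheme of isomorphisms from $P_R\times_RC_1$ to $q^*P$. It is smooth of relative dimension $g=\dim G$. Embed $G$ in some $\mathrm{SL}(V')$, take its closure in the projective completion of $\End(V')$, and twist by the two torsors. As $C_1$ is semilocal, the twist of $\End(V')$ is a free module. We obtain a closed subscheme $\ol I\subseteq\PP^m_{C_1}$ such that $\ol I\cap\A^m_{C_1}=I$ and the fibres of $\ol I-I$ have dimension less than $g$. The identity of $P_R$ is an $R$-point of $I$ over $\delta_1$. After a translation of $\A^m_{C_1}$, we may assume that this point is the origin.

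Consider the polynomials on $\A^m$ of degree at most $2$ with no constant term. As quadrics, they have no base point at infinity. They realize every differential at the origin and every $1$-jet at any other point of $\A^m$. By a dimension count, over each residue field of $C_1$ a general $g$-tuple of them has no common zero on $\ol I-I$ and cuts $I$ transversally. Lift such tuples simultaneously to $C_1$. Their zero scheme in $\ol I$ is proper over $C_1$ and misses the hyperplane at infinity, so it is finite. It is \'etale at its closed points, hence everywhere. Let $C$ be its coordinate ring. The inclusion $\Spec C\to I$ gives $\tau$, and the origin gives $\delta$ extending $\delta_1$, with $\delta^*\tau=\id$.

\smallskip
\emph{Step 3.} Put $j=q(f)\in C$ and let $k$ be the residue field of $R$. The ring $C$ is semilocal and flat over $R$, the element $j$ is in its Jacobson radical, and $C/jC$ is finite over $R$. Moreover, $C\otimes_Rk$ is the semilocal ring of a smooth $k$-curve at finitely many closed points. So $j$ is not a zero divisor in $C\otimes_Rk$. By the local flatness criterion, $j$ is not a zero divisor in $C$, and $C/jC$ is free over $R$.

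Over $\ol k$, the algebra $(C/j^2C)\otimes_Rk$ is a product of algebras $\ol k[\varepsilon]/(\varepsilon^i)$, so it is generated by one element. Generation is an open condition and $k$ is infinite, so the same is true over $k$. Lift a generator to $z\in C$ and subtract $\delta(z)$ from it. By Nakayama's lemma, $R[z]\to C/j^2C$ is onto.

Let $F$ be the characteristic polynomial of $z$ on $C/jC$. Then $R[z]/(F)\to C/jC$ is a surjection between free $R$-modules of equal rank, hence bijective. Modulo $j^2$, the element $j$ is a polynomial in $z$, and this polynomial must be a multiple of $F$. Thus $jC=FC+j^2C$, and Nakayama's lemma gives $jC=FC$.
\end{proof}

\begin{thm}\label{TH:generic}
Let $R$ be a local ring of a smooth $K$-scheme, with fraction field $k$. Let $P$ be a $G$-torsor over $R$, let $D$ be any $K$-ring, and let $h\in U_P(R\otimes D)$. If $h$ is equivalent over $k\otimes D$ to an element of $U_P(k)$, then $h$ is equivalent over $R\otimes D$ to an element of $U_P(R)$.
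\end{thm}

\begin{proof}
Choose $a_0\in U_P(R)$ using \eqref{EQ:semilocal}. By Proposition~\ref{PR:easy-cases}(i), $h\sim a_0$ over $k\otimes D$. Spreading out, we may write $R=(R_0)_{\mathfrak p}$ for a smooth domain $R_0$ over which $P$, $h$ and $a_0$ are defined, with $h\sim a_0$ over $(R_0)_f\otimes D$ for some $f\neq0$. There is nothing to prove if $f\notin\mathfrak p$. Otherwise, apply Lemma~\ref{LM:presentation}. From now on $P$ is regarded as a torsor over $R$, and $q^*P$ is identified with its base change by $\tau$. Then $h'=q(h)\in U_P(C\otimes D)$ satisfies $\delta(h')=h$, and $h'\sim q(a_0)$ over $C_F\otimes D$.

Compose the spray realizing this equivalence with two copies of $\Sigma$. By Proposition~\ref{PR:easy-cases}(i) for the semilocal ring $C$, the resulting spray $(W,\Phi)$ has the following property: for \emph{every} $a\in U_P(R)$, there is $w\in W_P(C_F\otimes D)$ with $h'=\Phi_w(a)$. By Lemma~\ref{LM:enlarge}, we may also assume that $\Phi$ is monic, say of degree $n$ in $w$. Apply \eqref{EQ:semilocal} to the open subset of $W\times U$ where $\Phi^{\mathrm{top}}\notin Z_\infty$. This gives $w_\infty\in W_P(R)$ and $a\in U_P(R)$ such that
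\[
\Phi^{\mathrm{top}}(w_\infty,a)\in(V-Z_\infty)_P(R).
\]
Fix $w$ with $h'=\Phi_w(a)$ for this $a$. Let $N$ be provided by Lemma~\ref{LM:dilation} for $w$, the ring $C\otimes D$ and $s=F$.

By Lemma~\ref{LM:presentation}(i), we have $R[z]/(F^i)\cong C/F^iC$ for all $i$. Consequently, $C_F=R[z]_F+F^NC$ and $R[z]=C\times_{C_F}R[z]_F$. Both statements persist after tensoring with $D$ and with a projective $R$-module. Choose $w_0\in W_P(R[z]_F\otimes D)$ with $w_0-w\in F^NW_P(C\otimes D)$, and put
\[
w'=w_0+F^mw_\infty
\]
for a large $m\geq N$. By Lemma~\ref{LM:dilation}, there is $g\in E_P(C\otimes D)$ with $gh'=\Phi_{w'}(a)$ over $C_F\otimes D$. Hence $gh'$ and $\Phi_{w'}(a)$ come from one element $H\in V_P((R\otimes D)[z])$. The spectra of $C\otimes D$ and $R[z]_F\otimes D$ together surject onto that of $(R\otimes D)[z]$, so $H$ is a section of $U_P$.

We claim that $H$ is monic. Expand in Laurent series in $z^{-1}$ with coefficients in $R\otimes D$, and put $e=m\deg F$. Since $m$ is large, $w'=w_\infty z^e+(\text{lower terms})$. Therefore
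\[
H=\Phi_{w'}(a)=\Phi^{\mathrm{top}}(w_\infty,a)\,z^{ne}+(\text{lower terms}),
\]
which proves the claim. By Proposition~\ref{PR:easy-cases}(iii), $H(0)\sim H(\alpha)$ for every $\alpha\in K$. Take $\alpha$ with $F(\alpha)\in R^\times$. Then, over $R\otimes D$,
\[
h=\delta(h')\sim\delta(gh')=H(0)\sim H(\alpha)=\Phi_{w'(\alpha)}(a)\sim a.\qedhere
\]
\end{proof}

\begin{cor}\label{CR:transitive}
Let $P$ be a $G$-torsor over a smooth $K$-ring $R$. Then every $h\in U_P(R[t_1,\dots,t_m])$ is equivalent to $h(0)$.
\end{cor}

\begin{proof}
By induction we may take $m=1$, and by Proposition~\ref{PR:patching} we may localize $R$. By Proposition~\ref{PR:easy-cases}(ii) and Theorem~\ref{TH:generic} with $D=K[t_1]$, we have $h\sim a$ for some $a\in U_P(R)$. Setting $t_1=0$ gives $h(0)\sim a$.
\end{proof}

\section{Spaces of Sections}\label{sec:spaces}

For a $G$-torsor $P$ over $R$ and an $R$-ring $R'$, put $\cS_P(R')=U_P(R'[\Delta^\bullet])$. Let $\Gamma_P(R')$ be the simplicial group whose $n$-simplices are the $g(t)\in E_P(R'[\Delta^n][t])$ with $g(0)=\id$. It acts on $\cS_P(R')$ through $g\mapsto g(1)$. Every element $\Phi_w$ of $E_P(R'[\Delta^n])$ arises in this way, namely from $\Phi_{tw}$.

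The group $\Gamma_P(R')$ is contractible. Indeed, $g(t)\mapsto g(st)$ defines a map $\Gamma_P(R')\to\Gamma_P(R'[s])$. Evaluation at $s=0$ and at $s=1$ are simplicially homotopic, and the two composites are the constant map and the identity.

Suppose that $R'$ is smooth over $K$. By Corollary~\ref{CR:transitive}, $\cS_P(R')$ is the disjoint union of the $\Gamma_P(R')$-orbits of its vertices. The quotient of a simplicial group by a simplicial subgroup is a Kan complex, and the quotient map is a principal fibration, hence a Kan fibration \cite[\S\S17--18]{May}. Thus $\cS_P(R')$ is a Kan complex, the orbit map of each vertex is a Kan fibration, and
\begin{equation}\label{EQ:pi0}
\pi_0\cS_P(R')=U_P(R')/{\sim}.
\end{equation}

\begin{prp}\label{PR:connected}
If $R$ is a local ring of a smooth $K$-scheme, then $\cS_P(R)$ is $(c-2)$-connected.
\end{prp}

\begin{proof}
It is nonempty by \eqref{EQ:semilocal}, and it is a Kan complex, being a filtered colimit of such. Let $1\leq m\leq c-1$ and $D=K[\Delta^m]/(t_0\cdots t_m)$. Compatible polynomial functions on the faces of a simplex glue uniquely to a function on their union. So a map from the boundary of the $m$-simplex to $\cS_P(R)$ is an element $h\in U_P(R\otimes D)$. As $\dim D\leq c-2$, Proposition~\ref{PR:easy-cases}(ii) and Theorem~\ref{TH:generic} give $h=\Phi_w(a)$ with $a\in U_P(R)$. Lifting $w$ to $W_P(R[\Delta^m])$ extends $h$ to the simplex.
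\end{proof}

\begin{thm}\label{TH:excision}
Let $P$ be a $G$-torsor over a smooth $K$-ring $R$. Let $R\to R_1$ be \'etale and let $f\in R$ satisfy $R/fR\cong R_1/fR_1$. Put $R_2=R_f$ and $R_{12}=(R_1)_f$. Then $\cS_P(R)$ is the homotopy pullback of $\cS_P(R_1)\to\cS_P(R_{12})\leftarrow\cS_P(R_2)$.
\end{thm}

\begin{proof}
For $i=1,2,12$, write $\cS_i=\cS_P(R_i)$ and $\Gamma_i=\Gamma_P(R_i)$. Since $U_P$ is a scheme, $\cS_0:=\cS_P(R)$ is the strict pullback $\cS_1\times_{\cS_{12}}\cS_2$. The simplicial group $\Gamma_0:=\Gamma_1\times_{\Gamma_{12}}\Gamma_2$ acts on it. The substitution $g(t)\mapsto g(st)$ shows, as above, that $\Gamma_0$ is contractible.

We first check that $\Gamma_{12}=\Gamma_1\Gamma_2$ in each degree. Let $g=\Phi_w$ be a simplex of $\Gamma_{12}$, and take $N$ from Lemma~\ref{LM:dilation} with $s=f$. Since $R_{12}=R_2+f^NR_1$, there is $w'=w+f^Nu$ with $w'$ defined over $R_2[\Delta^n][t]$ and $u$ over $R_1[\Delta^n][t]$. Then $g=g_1g_2$, where $g_1=g_u^{-1}$ and $g_2=\Phi_{w'}$. As $g_1(0)g_2(0)=\id$, we also have
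\[
g=\bigl(g_1\,g_1(0)^{-1}\bigr)\bigl(g_2(0)^{-1}g_2\bigr)\in\Gamma_1\Gamma_2.
\]

Next, the action map $\mu:\Gamma_{12}\times\cS_2\to\cS_{12}$ is a Kan fibration. To see this, let $(g,a)$ be a horn in the source and let $y$ be a filler of $ga$. Choose a filler $\ol a$ of $a$. In $\cS_{12}$, write $\ol a=\gamma v$, where $v$ is a totally degenerate simplex and $\gamma\in\Gamma_{12}$. The orbit map of $v$ is a Kan fibration, so the horn $g\gamma$ has a filler $\gamma'$ with $\gamma'v=y$. Then $(\gamma'\gamma^{-1},\ol a)$ is the required filler of $(g,a)$.

The inclusion $\cS_2\to\Gamma_{12}\times\cS_2$ is a weak equivalence. Hence the homotopy pullback in the theorem is
\[
\cM=\{(b,g,a)\in\cS_1\times\Gamma_{12}\times\cS_2\,:\,b=ga\}.
\]
Consider the map
\[
\Theta:\Gamma_1\times\Gamma_2\times\cS_0\to\cM,\qquad(g_1,g_2,x)\mapsto(g_1x,\ g_1g_2^{-1},\ g_2x).
\]
It is onto because $\Gamma_{12}=\Gamma_1\Gamma_2$. Its fibres are the orbits of the free action of $\Gamma_0$ given by $(g_1,g_2,x)\gamma=(g_1\gamma,g_2\gamma,\gamma^{-1}x)$. So $\Theta$ is a principal fibration with contractible fibre, and therefore a weak equivalence. As $\Gamma_1$ and $\Gamma_2$ are contractible, the canonical map $\cS_0\to\cM$, $x\mapsto\Theta(1,1,x)$, is a weak equivalence too.
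\end{proof}

\begin{remark}
By \cite[Prop.~2.1.3]{AHW2}, Theorem~\ref{TH:excision} implies that $U_P\to\Spec R$ has a section whenever it has one in the motivic homotopy category of the base $\Spec R$. This is not yet enough for Theorem~\ref{TH:main}, because a homotopy in $\cH(K)$ may change the torsor.
\end{remark}

\section{Moving the Torsor}\label{sec:motivic}

Let $\Sm$ be the category of smooth separated $K$-schemes of finite type. A sheaf is now a Nisnevich sheaf of spaces on $\Sm$, and limits, colimits and fibres are meant in the homotopical sense \cite{Lur}. A sheaf over $S\in\Sm$ is the same as a sheaf on $\Sm/S$, the category of objects of $\Sm$ with an arbitrary morphism to $S$. Sheaves are evaluated on essentially smooth schemes, such as function fields and henselizations, by taking filtered colimits; see \cite[\S1]{Bac}. Write $\mathrm a$ for sheafification and put $\Sing\mathcal X(S)=|\mathcal X(S\times\Delta^\bullet)|$. Motivic localization is given by $\Lm=\operatorname{colim}_n(\mathrm a\Sing)^n$.

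We use the following published results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:affine} Suppose that a presheaf takes $\emptyset$ to a point and takes the squares of rings in Theorem~\ref{TH:excision} to pullback squares. Then sheafification does not change its values on affine schemes \cite[Thm.~3.3.4]{AHW1}.
\item\label{F:dim} A sheaf over $S$ with $(d-1)$-connected stalks has a section over $S$ if $\dim S\leq d$ \cite[Thm.~3.18]{CM}. Consequently, Postnikov towers of sheaves converge.
\item\label{F:Morel} Over a perfect field, the homotopy sheaves $\pi=\pi_i$, $i\geq2$, of a pointed $\A^1$-invariant sheaf are strictly $\A^1$-invariant, that is,
\begin{equation}\label{EQ:strict}
\HH^*(T,\pi)\xrightarrow{\ \sim\ }\HH^*(T\times\A^1,\pi)
\end{equation}
for all smooth $T$ \cite[Thm.~6.1, Cor.~6.2]{Mor}; see also \cite{Bac}.
\item\label{F:purity} Let $T_0\subseteq T$ be a closed immersion of smooth schemes with normal bundle $\cN$. Let $\cD\to T\times\A^1$ be the deformation to the normal bundle, with fibres $T$ over $1$ and $\cN$ over $0$. For a strictly $\A^1$-invariant sheaf $\pi$, the restriction maps
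\begin{equation}\label{EQ:purity}
\HH^*_{T_0}(T,\pi)\longleftarrow\HH^*_{T_0\times\A^1}(\cD,\pi)\longrightarrow\HH^*_{T_0}(\cN,\pi)
\end{equation}
are bijective \cite[\S3, Thm.~2.23, Prop.~2.24]{MV}.
\end{enumerate}

We view the stacks $BG$ and $Y=[U/G]$ as sheaves.

\begin{lem}\label{LM:F}
There is a factorization $Y\to\cF\to BG$ through a sheaf $\cF$ such that:
\begin{enumerate}
\item $\Lm Y\to\Lm\cF$ is an equivalence.
\item For every $G$-torsor $P$ over $S\in\Sm$, the pullback $\cF_P=S\times_{BG}\cF$ is an $\A^1$-invariant sheaf over $S$ with $(c-2)$-connected stalks. Its value on an affine object $\Spec R$ of $\Sm/S$ is $\cS_P(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a presheaf by
\[
\cF'(S)=\bigl|BG(S)\times_{BG(S\times\Delta^\bullet)}Y(S\times\Delta^\bullet)\bigr|
\]
and put $\cF=\mathrm a\cF'$. The fibre of $\cF'(S)\to BG(S)$ over $P$ is $U_P(S\times\Delta^\bullet)$. As a presheaf, $BG$ is the colimit of the schemes $S$ mapping to it. So $Y\to\cF'$ is the colimit of its pullbacks to these schemes. Each pullback is the $\A^1$-equivalence from $U_P$ to its singular construction over $S$. This proves (i).

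Since $BG$ is a sheaf, Theorem~\ref{TH:excision} shows that \ref{F:affine} applies to $\cF'$. This gives the values of $\cF_P$ on affine schemes. The functor $\cS_P$ is $\A^1$-invariant, and this property of a sheaf can be checked on affine schemes. The statement about stalks follows from Proposition~\ref{PR:connected}.
\end{proof}

\emph{For the rest of this section, $\Char K=0$.} Call a sheaf over $S$ \emph{admissible} if, Nisnevich locally on $S$, it is equivalent to a sheaf of the form $\cF_P$. An admissible sheaf $\cG$ has simply connected stalks, because $c\geq3$. Its homotopy sheaves $\pi_i\cG$ are therefore well-defined abelian sheaves on $\Sm/S$, with no choice of base point. Moreover, there are fibre sequences
\begin{equation}\label{EQ:Postnikov}
\tau_{\leq i}\cG\longrightarrow\tau_{\leq i-1}\cG\longrightarrow K(\pi_i\cG,i+1)\qquad(i\geq2)
\end{equation}
of sheaves over $S$, and $\tau_{\leq1}\cG$ is final \cite[\S7.2.2]{Lur}.

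\begin{lem}\label{LM:purity}
Let $\cG$ be an admissible sheaf over $S$ and let $\pi=\pi_i\cG$ with $i\geq2$. Then the maps \eqref{EQ:strict} and \eqref{EQ:purity} are bijective for every $T\in\Sm/S$ and every smooth closed subscheme $T_0\subseteq T$. Here $T\times\A^1$, $\cD$ and $\cN$ map to $S$ through $T$.
\end{lem}

\begin{proof}
The three auxiliary schemes commute with \'etale base change on $T$. So both assertions are Nisnevich local on $T$, and may be checked over a henselian local ring $\mathcal O$ of $T$. There, $\cG=\cF_P$ for a torsor $P$. In characteristic $0$, the residue field $k$ lifts to a subfield of $\mathcal O$ containing $K$, and $\Spec\mathcal O$ and its intersection with $T_0$ are essentially smooth over $k$. By Hensel's lemma, $P$ is isomorphic to the base change of its closed fibre $P_k$. Thus $\pi$ is pulled back from a homotopy sheaf of $\cF_{P_k}$. The latter is an $\A^1$-invariant sheaf on smooth $k$-schemes, and it has a $k$-point by \eqref{EQ:semilocal}. Now apply \ref{F:Morel} and \ref{F:purity} over $k$.
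\end{proof}

\begin{prp}\label{PR:fibrewise}
Let $\cG$ be an admissible sheaf over $S\times\A^1$. Suppose that every integral closed subscheme of $S$ has a dense smooth open subscheme $S_0$ such that the restriction of $\cG$ to $S_0\times\A^1$ is pulled back from $S_0$. Then $\cG(S\times\A^1)\to\cG(S\times0)$ is an equivalence.
\end{prp}

\begin{proof}
By \eqref{EQ:Postnikov} and \ref{F:dim}, it is enough to show that $\HH^*(S\times\A^1,\pi)\to\HH^*(S\times0,\pi)$ is bijective for each $\pi=\pi_i\cG$. Let $S'$ be maximal among the open subsets of $S$ for which the corresponding map is bijective, and suppose that $S'\neq S$. Choose $S_0$ as in the hypothesis inside an irreducible component of $S-S'$, and shrink it so that it misses the other components. Then $S''=S'\cup S_0$ is open in $S$. By the five lemma, we will have a contradiction once we show that
\[
\HH^*_{S_0\times\A^1}(S''\times\A^1,\pi)\longrightarrow\HH^*_{S_0\times0}(S''\times0,\pi)
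\]
is bijective.

Let $\cN$ be the normal bundle of $S_0$ in $S''$. The deformation space of the pair $(S''\times\A^1,S_0\times\A^1)$ is the product of $\A^1$ with that of $(S'',S_0)$. So Lemma~\ref{LM:purity} identifies our map with
\[
\HH^*_{S_0\times\A^1}(\cN\times\A^1,\pi)\longrightarrow\HH^*_{S_0\times0}(\cN\times0,\pi).
\]
This map depends only on the restriction of $\pi$ to $S_0\times\A^1$. That restriction is pulled back from a homotopy sheaf of the admissible sheaf $\cG|_{S_0\times0}$. The map is therefore bijective, by \eqref{EQ:strict} for $\cN$ and for the complement of its zero section.
\end{proof}

To verify the hypothesis of Proposition~\ref{PR:fibrewise}, we need the following known fact.

\begin{lem}\label{LM:line}
For every $K$-field $k$, every $G$-torsor over $\A^1_k$ is pulled back from $k$.
\end{lem}

\begin{proof}
For connected reductive groups in characteristic $0$, this is the theorem of Raghunathan and Ramanathan \cite{RR}. (Its hypothesis, triviality over $\ol k$, holds by Steinberg's theorem.) In general, twist by the fibre at $0$. We must then trivialize a torsor under an affine $k$-group $G'$ which has a rational point above $0$. Since $\A^1_{\ol k}$ is simply connected, the torsor reduces to the identity component of $G'$, compatibly with this point. By the reductive case, it reduces further to the unipotent radical. Torsors under a unipotent group over an affine scheme are trivial in characteristic $0$.
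\end{proof}

Call a morphism of sheaves $BG\to\cB$ \emph{good} if every section of $\cB$ lifts to $BG$ locally, and the fibres of $BG(k)\to\cB(k)$ are connected for every finitely generated field extension $k$ of $K$.

\begin{lem}\label{LM:good}
Let $BG\to\cB$ be good. Then:
\begin{enumerate}
\item $\pi_0\cB(k)\to\pi_0\cB(\A^1_k)$ is onto for every finitely generated extension $k$ of $K$;
\item the composite $BG\to\cB\to\mathrm a\Sing\cB$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{LM:line}, it is enough to lift a given $b\in\cB(\A^1_k)$ to $BG$. A lift exists at the generic point, hence on a dense open subset $T\subseteq\A^1_k$. Let $x\notin T$ be a closed point. There is also a lift on a connected \'etale neighbourhood $(T',x')$ of $x$ with the same residue field. The two lifts are homotopic over the function field of $T'$, by the connectedness of the fibres. After removing finitely many points other than $x'$ from $T'$, they are homotopic on $T'-\{x'\}$, which is then the preimage of $T$. By Nisnevich excision, they glue to a lift on $T\cup\{x\}$. Repeating this finitely many times lifts $b$.

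(ii) The map $\cB\to\Sing\cB$ is onto on $\pi_0$, so local lifts exist. Sheafification does not change values on fields. It is therefore enough to show that $\cB(k)\to|\cB(\Delta^\bullet_k)|$ is bijective on $\pi_0$ and onto on $\pi_1$ at every base point.

The fundamental groupoid of the realization is generated by paths in $\cB(k)$ and by the edges given by points of $\cB(\Delta^1_k)$. By (i), each such point can be joined to a degenerate one. So each edge is homotopic, relative to its ends, to a path in $\cB(k)$. This gives both assertions.
\end{proof}

\begin{thm}\label{TH:cartesian}
The natural map $\cF\to BG\times_{\Lm BG}\Lm Y$ is an equivalence.
\end{thm}

\begin{proof}
Put $\cB_n=(\mathrm a\Sing)^nBG$ and $\cF_n=(\mathrm a\Sing)^n\cF$. By Lemma~\ref{LM:good}(ii), $BG\to\cB_n$ is good for every $n$. We show by induction that $\cF\simeq BG\times_{\cB_n}\cF_n$. The theorem then follows from Lemma~\ref{LM:F}(i), because filtered colimits commute with pullbacks. The case $n=0$ is clear, so assume the claim for $n$.

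Let $S\in\Sm$, let $b:S\times\A^1\to\cB_n$, and let $\cG$ be the pullback of $\cF_n$ along $b$. As $b$ lifts locally to $BG$, the induction hypothesis shows that $\cG$ is admissible. For each point $s\in S$, the restriction of $b$ to $\A^1_{k(s)}$ is constant by Lemma~\ref{LM:good}(i). Spreading out, $b$ factors through the projection on $S_0\times\A^1$ for some dense smooth open $S_0\subseteq\ol{\{s\}}$. By Proposition~\ref{PR:fibrewise}, $\cG(S\times\A^1)\simeq\cG(S\times0)$. Since $b$ was arbitrary, restriction to $0$ induces an equivalence
\[
\cF_n(S\times\A^1)\xrightarrow{\ \sim\ }\cB_n(S\times\A^1)\times_{\cB_n(S)}\cF_n(S).
\]

Iterating, we get the same statement for the inclusion of any vertex in $\Delta^m$. By the pasting law for pullbacks, we get it for every simplicial operator. In other words, $\cF_n(S\times\Delta^\bullet)\to\cB_n(S\times\Delta^\bullet)$ is a cartesian map of simplicial spaces. Descent for colimits of spaces \cite[Thm.~6.1.3.9]{Lur} now gives
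\[
\cF_n\simeq\cB_n\times_{\Sing\cB_n}\Sing\cF_n.
\]
Sheafification preserves pullbacks, so $\cF_n\simeq\cB_n\times_{\cB_{n+1}}\cF_{n+1}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:general}]
The group $G$ is smooth because $\Char K=0$. Evaluate Theorem~\ref{TH:cartesian} on $\Spec R$, take the fibre over $P$, and use Lemma~\ref{LM:F}(ii).
\end{proof}

\section{The Number of Generators}\label{sec:gen}

We return to the algebra $A$ and take $G=\Aut_K(A)$, $V=A^r$ and $Z=Z_r$, so that $Y=Y_r$ and $c=c_A(r)$. If a form $B$ over $R$ corresponds to the torsor $P$, then $U_P(R)$ is the set of $r$-tuples generating $B$ \cite[Prop.~4.1]{FRW}.

\begin{proof}[Proof of Theorem~\ref{TH:main}]
The classifying morphism factors through $Y_r$ in $\cH(K)$ if and only if the homotopy fibre in Theorem~\ref{TH:general} is nonempty. That fibre is equivalent to $\cS_P(R)$, whose vertices are the generating $r$-tuples of $B$.
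\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:poly}]
By Popescu's theorem \cite{Pop}, $R$ is a filtered colimit of smooth $K$-rings. The torsor $P$ of $B$ and the given tuple $a$ descend to one of them, so we may assume that $R$ is smooth. Put $R'=R[t_1,\dots,t_m]$. The zero section $\Spec R\to\Spec R'$ is a motivic equivalence. By Theorem~\ref{TH:general}, the restriction map $\cS_P(R')\to\cS_P(R)$ is a weak equivalence. By \eqref{EQ:pi0}, there are $b\in U_P(R')$, a spray $(W,\Phi)$ and $w\in W_P(R)$ such that $a=\Phi_w(b(0))$. Lift $w$ to $w'\in W_P(R')$. Then $\Phi_{w'}(b)$ generates $B$ and lifts $a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:dim}]
In $\cH(K)$, the classifying morphism of a form factors through a map $X_0\to\Lm BG$, where $X_0$ is smooth of dimension at most $d$. This map lifts locally to $BG$. By Theorem~\ref{TH:cartesian} and Lemma~\ref{LM:F}(ii), the pullback of $\Lm Y_r$ to $X_0$ has $(c-2)$-connected stalks. Since $c-2\geq d-1$, it has a section by \ref{F:dim}. Now apply Theorem~\ref{TH:main}.
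\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:Azumaya}]
We may assume that $R\neq0$. As $B$ and $B'$ are not commutative, $\gen_R(B)\geq2$ and $\gen_R(B',\tau)\geq1$. Since $n\geq4$, \eqref{EQ:codim} gives $c_A(r)\geq3$ for all $r\geq2$ in the first case and for all $r\geq1$ in the second. So Theorem~\ref{TH:main} determines both numbers. The stated bounds are the least $r$ with $c_A(r)>d$, and they follow from Corollary~\ref{CR:dim}. For a polynomial ring, take $d=0$.
\end{proof}

The next result needs only Lemma~\ref{LM:F}, so it holds in every characteristic.

\begin{cor}\label{CR:obstruction}
Suppose that $K$ is infinite, $G$ is smooth and $c=c_A(r)\geq3$. Let $B$ be a form of $A$ over a smooth $K$-ring $R$ of dimension $d$, with torsor $P$. There are successive obstruction classes
\[
o_{i+1}\in\HH^{i+1}_{\mathrm{Nis}}(\Spec R,\pi_i\cF_P),\qquad c-1\leq i\leq d-1,
\]
each defined after choosing trivializations of the earlier ones, such that $B$ has $r$ generators if and only if the choices can be made so that all the classes vanish. In particular, if $d=c$, then $B$ has $r$ generators if and only if the single class $o_c$ vanishes.
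\end{cor}

\begin{proof}
By Lemma~\ref{LM:F}(ii), $B$ has $r$ generators if and only if $\cF_P$ has a section. By \ref{F:dim}, this holds if and only if $\tau_{\leq d-1}\cF_P$ has a section. The sheaf $\tau_{\leq c-2}\cF_P$ is final, and $o_{i+1}$ is the obstruction to lifting a section along the first map in \eqref{EQ:Postnikov}.
\end{proof}

\begin{remark}
In low degree, \eqref{EQ:codim} shows that our results apply to Azumaya algebras of degree $3$ when $r\geq3$ and of degree $2$ when $r\geq4$. With a unitary involution, they apply in both degrees when $r\geq2$. For octonion algebras, $c_A(r)=2r-5$ for $r\geq3$ \cite[Prop.~8.1]{FRW}, so they apply when $r\geq4$.
\end{remark}

\begin{remark}\label{RM:counter}
Theorem~\ref{TH:main} and Corollary~\ref{CR:poly} fail for $A=\mathrm M_2(\mathbb R)$ and $r=2$, where $c_A(r)=1$. Let $R=\mathbb R[x,y]$ and let $\mathbb H$ denote the real quaternions. By \cite{OS}, there is a projective $\mathbb H[x,y]$-module $M$ of rank $1$ which is not free. Put $B=\End_{\mathbb H[x,y]}(M)$. Its fibre at the origin is $\mathbb H$, which has two generators, and its classifying morphism is constant in $\cH(\mathbb R)$.

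Suppose that $a,b$ generate $B$. We may assume that they have reduced trace $0$, so that $a^2$, $b^2$ and $ab+ba$ lie in $R$. Then $1,a,b,ab$ is a basis, and $B$ is the Clifford algebra of a nondegenerate binary quadratic form over $R$. This form has constant discriminant and is definite at the origin. It is thus the norm form of an invertible $\mathbb C[x,y]$-module, and as such modules are free, it is extended from $\mathbb R$. Hence $B\cong\mathbb H[x,y]$, and $M$ is an invertible bimodule over this Azumaya algebra. Since $\operatorname{Pic}R=0$, it follows that $M$ is free, a contradiction.
\end{remark}

\end{document}
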